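\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\NWF}{\operatorname{NWF}}
\newcommand{\Dir}{\operatorname{Dir}}
\newcommand{\Gam}{\operatorname{Gamma}}
\newcommand{\usimp}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Exact time reversal of Wright--Fisher diffusions\\ with negative mutation rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the time reversal of the Wright--Fisher diffusion with negative mutation rates, from any starting point and through all of its extinctions. It is a classical Wright--Fisher diffusion whose mutation rates jump upward after independent exponential times, following a coupon collecting rule. Pal's earlier description stops at the first extinction and needs a stochastic clock, an auxiliary process and a conditioning. Ours needs none of these, and it holds for all real mutation rates. We deduce the joint law of the extinction times, the joint law of the time and place of exit from the simplex, and a Gumbel limit for the exit time. For equal rates we also determine all the ways in which the process can come down from infinitely many types. The proofs rest on time inversion of Bessel-square processes.
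\end{abstract}

\section{Introduction}

Aldous's Markov chain on Cladograms \cite{Ald} deletes a random leaf from a binary tree and inserts it on a random edge. A branchpoint cuts the leaves into three groups. In a large tree, the proportions of these groups move like a Wright--Fisher diffusion with all mutation rates equal to $-1/2$, until one group is emptied. Pal \cite{Pal13} studied such diffusions in any dimension. Together with their versions with rates of both signs, they appear in the construction of the Aldous diffusion \cite{FPRW1,FPRW2}.

Write $|x|=\sum_i x_i$, let $e_i$ be the $i$th unit vector, and let $\usimp_n=\{x\in[0,\infty)^n:|x|=1\}$. For $c\in\mathbb R^n$ consider the operator
\begin{equation}\label{gen}
\frac12\sum_{i,j}x_i\bigl(1\{i=j\}-x_j\bigr)\frac{\partial^2}{\partial x_i\,\partial x_j}
+\frac12\sum_i\bigl(c_i-|c|x_i\bigr)\frac{\partial}{\partial x_i}.
\end{equation}
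When all $c_i\ge0$, its martingale problem on $\usimp_n$ is well posed \cite{E76}. The solution is the classical Wright--Fisher diffusion $\WF(c)$. A coordinate with $c_i=0$ that starts at zero stays there.

Now take $c=-\delta$ with $\delta\in\mathbb R^n$ arbitrary. Declare each type $i$ to be of one of two kinds.
\begin{itemize}
\item A \emph{mortal} type has $\delta_i>-1$. When its coordinate hits zero it is removed, and the process continues with the operator \eqref{gen} of the remaining types.
\item An \emph{immortal} type has $\delta_i<0$. It is never removed, and behaves at zero as in the classical model.
\end{itemize}
Both choices are allowed when $-1<\delta_i<0$. Let $I$ be the set of immortal types, and call the process $\NWF(\delta)$. Lemma~\ref{skew} constructs it. It is unique in law, because while the surviving mortal coordinates exceed $\varepsilon$ it differs from a classical model by a Girsanov transform with bounded integrand. Mortal types are always taken to have positive initial mass. The model of \cite{Pal13} is the case $\delta_i\ge0$, $I=\emptyset$. Our results fall into three parts.

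\emph{Part} (1). Theorem 7 of \cite{Pal13} describes the NWF, up to its first extinction, by a Wright--Fisher process of increasing dimension with parameters $\delta_i+2$. That process is read backward on a stochastic clock built from an auxiliary Bessel-square (BESQ) process, and the two are conditioned on their terminal values. General theory \cite{Nag} gives a reversal without a clock, but only as a Doob transform by a Green function.

Our main result, Theorem~\ref{main}, gives the reversal by a direct recipe. Suppose that $I=\emptyset$ and that the starting point is $z$. Coupons of type $i$ arrive at rate $z_i$, except that the first one takes a time $\Gam(1+\delta_i)/z_i$. Start at the vertex of the first coupon. When $m\ge2$ coupons have been collected, $N_i$ of them of type $i$, run a classical Wright--Fisher diffusion on the set $A$ of types seen so far, with parameters
\[
\delta_i+2N_i,\quad i\in A,\qquad\text{for an exponential time of rate}\quad \tfrac12(m-1)\Bigl(m+\sum_{i\in A}\delta_i\Bigr).
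\]
Then take the next coupon. The total time is finite and the path converges to $z$. Read backward, it is exactly $\NWF(\delta)$ started from $z$. The theorem also allows immortal types, so it covers every real $\delta$. If the starting point is uniform, each coupon occurs once and Pal's parameters $\delta_i+2$ reappear (Theorem~\ref{dirstart}).

\emph{Part} (2). The recipe expresses all extinction times as sums of exponential variables. It yields the joint law of the exit time $\sigma$ and the exit point (Theorem~\ref{exit}). In \cite{Pal13} the exit point is treated alone, a concentration bound is given for the exit time of the underlying BESQ system, and it is remarked that $\sigma$ has no simple description. For equal parameters we show that $\sigma$ is stochastically largest from the barycenter, where it is asymptotic to $2/(n\log n)$ with Gumbel fluctuations (Theorem~\ref{gumbel}).

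\emph{Part} (3). The recipe does not depend on the number of types being finite. For equal parameters $\delta>-1$ we use it to extend the ranked NWF to a Feller process on the Kingman simplex, and to classify its entrance laws (Theorem~\ref{feller}). The right coordinates are the normalized $(1+\delta)$th powers of the masses. The classification is proved for equal parameters only.

Some of the consequences are known for classical mutation rates. Without mutation, extinction times and coupon collecting are linked through the lookdown construction by Achaz, Lambert and Schertzer \cite{ALS} and by Blancas, Gonz\'alez Casanova, Hummel and Palau \cite{BGHP}, building on H\'enard \cite{Hen}. The paper \cite{BGHP} also gives a strong stationary time when the rates are positive. The expansion of the classical transition function in Dirichlet laws is in \cite{EG}, and an intertwining with a pure birth process in dimension one is in \cite{Hud}. For $\delta=0$, the process of Part (3) is the infinitely-many-alleles model \cite{EK81} without mutation. To our knowledge the pathwise reversal is new even for classical rates. We take from \cite{Pal13} the idea of reversing the underlying BESQ processes. The additional ingredient is to invert time, $t\mapsto1/t$, which leaves the Wright--Fisher clock unchanged.

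Section~\ref{besq} lists what we need about BESQ processes, with proofs deferred to the Appendix. Section~\ref{rev} proves the reversal. Sections~\ref{density} and~\ref{time} treat the exit density and the exit time, and Section~\ref{inf} treats infinitely many types.

\section{Some facts about BESQ processes}\label{besq}

For $c\ge0$ let $Q^c_y$ be the law of the solution of
\begin{equation}\label{sde}
dZ=c\,dt+\sqrt{2Z}\,dB,\qquad Z(0)=y.
\end{equation}
Thus $2Z$ is a BESQ process of dimension $2c$. For $\delta>-1$ let $\bar Q^{-\delta}_y$ be the law of the solution with $c=-\delta$, absorbed at its first zero $T_0$. Gamma variables have scale one, and $\Gam(0)$ means $0$. Likewise, a zero parameter in a Dirichlet law $\Dir(\cdot)$ gives a zero coordinate.

The following facts are standard. See \cite[Chapter XI]{RY} for the first three and \cite{PY81,GY} for the last.
\begin{itemize}
\item[(B1)] We have $Q^c_y*Q^{c'}_{y'}=Q^{c+c'}_{y+y'}$. Under $Q^c_y$, the variable $Z(t)/t$ is $\Gam(c+\Pi)$ with $\Pi$ Poisson of mean $y/t$. If $c\ge1$, the process is positive at all positive times.
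\item[(B2)] Let $q\ge0$ be continuous with compact support in $[0,\infty)$. Let $g$ be the positive nonincreasing solution of $g''=qg$ with $g(0)=1$. Then $Q^c_y[\exp(-\int_0^\infty qZ\,dt)]=g(\infty)^c e^{yg'(0)}$.
\item[(B3)] Under $Q^c_0$, the process $t^2Z(1/t)$ has law $Q^c_0$. If $W\sim Q^c_y$, then $(1-t/\ell)^2W(t/(1-t/\ell))$ is the bridge from $y$ to $0$ of length $\ell$. Up to a time $t<\ell$, its law has density $(\ell/(\ell-t))^c\exp\{y/\ell-Z(t)/(\ell-t)\}$ with respect to $Q^c_y$.
\item[(B4)] Let $y>0$. Up to time $t$ and on $\{t<T_0\}$, the law $\bar Q^{-\delta}_y$ has density $(y/Z(t))^{1+\delta}$ with respect to $Q^{2+\delta}_y$. Under $\bar Q^{-\delta}_y$, the time $T_0$ has the law of $y/\Gam(1+\delta)$.
\end{itemize}

The first lemma is the skew product of \cite{WY}, \cite[Proposition 11]{Pal11} and \cite[Theorem 4]{Pal13}; see also \cite{FPRW1}.

\begin{lemma}[Skew product]\label{skew}
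Let $Z_1,\dots,Z_n$ be independent with $|Z(0)|>0$. Let $\tau$ be the first zero of $|Z|$, and put $C(t)=2\int_0^t ds/|Z(s)|$ for $t<\tau$.
\begin{itemize}
\item[(i)] Suppose that $Z_i\sim\bar Q^{-\delta_i}_{z_i}$ for $i\notin I$ and $Z_i\sim Q^{-\delta_i}_{z_i}$ for $i\in I$. Then $C(\tau-)=\infty$, and $Z(t)/|Z(t)|=\mu(C(t))$ defines an $\NWF(\delta)$ process $\mu$.
\item[(ii)] Suppose that $Z_i\sim Q^{c_i}_{z_i}$ with $c_i\ge0$ and $|c|>1$. Then the same relation defines a $\WF(c)$ process that is independent of $|Z|$. On the clock $C$, the process $\log|Z|$ is a Brownian motion with drift $(|c|-1)/2$.
\end{itemize}
\end{lemma}

The next lemma is a form of Watanabe's time inversion \cite{Wat} and of the Pitman--Yor decomposition of Bessel bridges \cite{PY82}.

\begin{lemma}[Time inversion]\label{inv}
Let $\Pi$ be a Poisson process of rate $z\ge0$, and let $c\ge0$. Given $\Pi$, let $Y$ solve $dY=(c+2\Pi(u))\,du+\sqrt{2Y}\,dB$ with $Y(0)=0$.
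\begin{itemize}
\item[(i)] The process $t^2Y(1/t)$, $t>0$, has law $Q^c_z$.
\item[(ii)] Let $z>0$ and $c=2+\delta$ with $\delta>-1$. If $\xi\sim\Gam(1+\delta)/z$ is independent of $Y$, then $t^2Y((1/t-\xi)^+)$ has law $\bar Q^{-\delta}_z$.
\end{itemize}
\end{lemma}

The last lemma is the source of the exponential times. It is akin to Yor's identities for exponential functionals at exponential times \cite{Yor}.

\begin{lemma}[Exponential clock]\label{clock}
Let $a\ge1$ and $b>0$. Let $(S(u),u\ge1)$ solve \eqref{sde} with $c=a+b$ and $S(1)\sim\Gam(a-1)$. Let $V$ be independent of $S$, with $\PP(V>v)=v^{-b}$ for $v\ge1$. Then $S(V)/V\sim\Gam(a)$. If $a>1$, then $2\int_1^V du/S(u)$ is independent of $S(V)/V$ and is exponential with rate $(a-1)b/2$.
\end{lemma}

\section{Inverting and reversing time}\label{rev}

For $k\in\{0,1,\dots\}^n$ define vectors $a(k)$, $b(k)$ and $c(k)=a(k)+b(k)$ by
\[
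\bigl(a_i(k),b_i(k)\bigr)=
\begin{cases}
\bigl(k_i,\ (k_i+\delta_i)1\{k_i\ge1\}\bigr), & i\notin I,\\
(k_i-\delta_i,\ k_i), & i\in I.
\end{cases}
\]
A \emph{word} is a finite or infinite sequence of types $i_1,i_2,\dots$, called its letters. Given a word, put
\[
N^m=e_{i_1}+\dots+e_{i_m},\qquad \alpha_m=|a(N^m)|,\qquad \beta_m=|b(N^m)|,\qquad \rho_m=\tfrac12(\alpha_m-1)\beta_m,
\]
with $N^0=0$. Note that $\alpha_m=m-\sum_{i\in I}\delta_i$. Let $m_0=2$ if $I=\emptyset$, and $m_0=1$ otherwise. For $m\ge m_0$ the rate $\rho_m$ is at least a positive constant times $m^2$.

The \emph{growth process} $\nu$ along the word is built as follows.
\begin{itemize}
\item It starts with law $\Dir(a(N^{m_0-1}))$. If $I=\emptyset$, this means that it starts at $e_{i_1}$.
\item For $m=m_0,m_0+1,\dots$ in turn, it runs as $\WF(c(N^m))$ for an independent exponential time $D_m$ of rate $\rho_m$. We call this \emph{stage} $m$.
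\end{itemize}
Its lifetime $T=\sum_{m\ge m_0}D_m$ has finite mean. Its \emph{reversal} is the process $\mu(t)=\nu(T-t)$, $0<t\le T$. After time $T$ we continue $\mu$ from $\nu(0)$ as a fresh classical diffusion on the types in $I$, with parameters $-\delta_i$. If $I=\emptyset$, it simply stays at $\nu(0)$.

Now fix $z\in\usimp_n$. For each $i$ with $z_i>0$ take the points
\begin{equation}\label{points}
\xi_{i,r}=(G_i+E_{i,2}+\dots+E_{i,r})/z_i,\qquad r\ge1.
\end{equation}
Here $G_i\sim\Gam(b_i(e_i))$, the $E_{i,r}$ are standard exponential, and all are independent. Let $N_i(u)$ count the points of type $i$ in $[0,u]$. For $k_i\ge1$, and also for $k_i=0$ if $i\in I$,
\begin{equation}\label{count}
\PP(N_i(u)=k_i)=\frac{(z_iu)^{b_i(k)}e^{-z_iu}}{\Gamma(b_i(k)+1)}.
\end{equation}
List all the points as $u_1<u_2<\cdots$. Their types form the \emph{coupon word} of $z$. Its law is unchanged if $z$ is multiplied by a constant. Finally, the \emph{deletion chain} is the Markov chain that moves from $k\ne0$ to $k-e_i$ with probability $b_i(k)/|b(k)|$.

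\begin{lemma}\label{word}
\begin{itemize}
\item[(i)] Given the coupon word, the ratios $V_m=u_{m+1}/u_m$ are independent, and $\PP(V_m>v)=v^{-\beta_m}$ for $v\ge1$.
\item[(ii)] Given $N^m$ and the letters after the $m$th, the sequence $N^m,N^{m-1},\dots,N^0$ is the deletion chain.
\item[(iii)] Condition on $N(1)=k$, and let $m=|k|$. Then $N^m,\dots,N^0$ is the deletion chain from $k$. Given this chain, $V_1,\dots,V_{m-1}$ and $1/u_m$ are independent, with tails $v^{-\beta_1},\dots,v^{-\beta_m}$.
\end{itemize}
\end{lemma}

\begin{proof}
A type with $k_i\ge1$ points in $[0,u]$, the first of them at $v$, contributes the factor $z_i^{b_i(k)}v^{b_i(e_i)-1}e^{-z_iu}/\Gamma(b_i(e_i))$ to the density of the configuration on $[0,u]$. A type with no point contributes $\PP(G_i>z_iu)$. Also, $\beta_l-\beta_{l-1}$ equals $b_i(e_i)$ if the $l$th letter is a first occurrence of $i$, and equals $1$ otherwise. So, on the event that the word begins with $i_1,\dots,i_{m+1}$, the points $u_1,\dots,u_{m+1}$ have law
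\[
\psi(N^{m+1},u_{m+1})\prod_{l\le m+1}u_l^{\beta_l-\beta_{l-1}}\frac{du_l}{u_l}
=\psi(N^{m+1},u_{m+1})\,u_{m+1}^{\beta_{m+1}}\frac{du_{m+1}}{u_{m+1}}\prod_{l\le m}V_l^{-\beta_l}\frac{dV_l}{V_l},
\]
for some function $\psi$. Hence $V_1,\dots,V_m$ have the stated joint law given the first $m+1$ letters. Letting $m\to\infty$ proves (i).

Integrating, we see that the probability of $i_1,\dots,i_{m+1}$ is a function of $N^{m+1}$ times $\prod_l\beta_l^{-1}$. The deletion chain gives this word the probability $\prod_l b_{i_l}(N^l)/\beta_l$, and the numerator depends only on $N^{m+1}$. So the two laws agree given $N^{m+1}$. This holds for every length, which proves (ii). For (iii), repeat the computation with the fixed endpoint $1$ in place of $u_{m+1}$.
\end{proof}

\begin{theorem}\label{main}
Fix $\delta\in\mathbb R^n$, an admissible set $I$ of immortal types, and $z\in\usimp_n$. Let $\nu$ be the growth process along the coupon word of $z$. Then $\nu(T-)=z$ almost surely, and the reversal $\mu$ of $\nu$, with $\mu(0)=z$, is $\NWF(\delta)$ started from $z$.

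If a mortal type $i$ first occurs as the $M_i$th letter, then it becomes extinct at time $\sum_{m\ge M_i}D_m$. The only exception is the type $i_1$ when $I=\emptyset$, which fixes.
\end{theorem}

\begin{proof}
\emph{Step 1: inversion.} Given the points \eqref{points}, let $Y_1,\dots,Y_n$ be independent solutions of
\[
dY_i=c_i(N(u))\,du+\sqrt{2Y_i}\,dB_i,\qquad Y_i(0)=0,
\]
and put $S=|Y|$. By Lemma~\ref{inv}, the processes $Z_i(t)=t^2Y_i(1/t)$, with $Z_i(0)=z_i$, are as in Lemma~\ref{skew}(i). Let $\mu$ be the NWF process they define. We show that $\mu$ is the reversal of a growth process.

We have $S(u_{m_0})>0$. On $[u_m,u_{m+1}]$ the drift of $S$ is $\alpha_m+\beta_m>1$. So $S$ is positive on $[u_{m_0},\infty)$, that is, $1/u_{m_0}<\tau$. For $u\ge u_{m_0}$, the substitution $s=1/v$ gives
\begin{equation}\label{sameclock}
C(1/u)=2\int_u^\infty\frac{dv}{S(v)},\qquad \mu(C(1/u))=\frac{Y(u)}{S(u)}.
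\end{equation}
Define
\[
D_m=2\int_{u_m}^{u_{m+1}}\frac{dv}{S(v)},\qquad T=\sum_{m\ge m_0}D_m,\qquad
\nu\Bigl(2\int_{u_{m_0}}^u\frac{dv}{S(v)}\Bigr)=\frac{Y(u)}{S(u)}.
\]
By \eqref{sameclock}, $\mu(t)=\nu(T-t)$ for $0<t\le T$, and so $\nu(T-)=z$. A mortal $Z_i$ is positive exactly for $t<1/\xi_{i,1}$, which gives the extinction times. It remains to identify the law of $\nu$, and that of $\mu$ after time $T$.

\emph{Step 2: the diffusion in each stage.} Condition on the points. If $I=\emptyset$, then $\nu(0)=e_{i_1}$. Otherwise the variables $Y_i(u_1)/u_1$, $i\in I$, are independent $\Gam(-\delta_i)$, and the other coordinates vanish. In that case $\nu(0)$ is $\Dir(a(0))$ and is independent of $S(u_1)$.

On $[u_m,u_{m+1}]$ the drifts are constant. By the Markov property and Lemma~\ref{skew}(ii), given the past at $u_m$, the process $Y/S$ on its clock is a $\WF(c(N^m))$ process independent of $S$ on that interval. The evolution of $S$ after $u_m$ depends on the past only through $S(u_m)$. By induction, given the points and $(S(u),u\ge u_{m_0})$, the process $\nu$ starts with law $\Dir(a(N^{m_0-1}))$ and runs as $\WF(c(N^m))$ for time $D_m$, for $m=m_0,m_0+1,\dots$. This conditional law depends only on the word and on $(D_m)$.

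\emph{Step 3: the durations.} Now condition on the word only, and put $R_m=S(u_m)/u_m$. The variable $R_1$ is $\Gam(\alpha_1-1)$ and is independent of the points. By scaling, $v\mapsto S(u_mv)/u_m$ solves \eqref{sde} on $[1,V_m]$ with $c=\alpha_m+\beta_m$. It starts at $R_m$, it ends at $V_mR_{m+1}$, and twice the integral of its reciprocal is $D_m$.

By Lemma~\ref{word}(i), $V_m$ and the noise driving this piece are independent of $R_1$ and of the earlier ratios and noises. Apply Lemma~\ref{clock} repeatedly with $(a,b)=(\alpha_m,\beta_m)$, noting that $\alpha_{m+1}-1=\alpha_m$. We find that $R_{m+1},D_{m_0},\dots,D_m$ are independent, that $R_{m+1}\sim\Gam(\alpha_m)$, and that $D_l$ is exponential with rate $\rho_l$. Together with Step 2, this shows that $\nu$ is the growth process.

\emph{Step 4: after time $T$.} If $I=\emptyset$, only one type is left at time $T$. Otherwise, given the points, the processes $Y_i$, $i\in I$, have the laws $Q^{-\delta_i}_0$ up to time $u_1$. Use (B3) and the Markov property. Given the points and $(Y(u),u\ge u_1)$, the processes $Z_i(1/u_1+\cdot)$, $i\in I$, are independent with laws $Q^{-\delta_i}$ started from $Z_i(1/u_1)$. Lemma~\ref{skew}(i) then gives the required continuation of $\mu$.
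\end{proof}

Finite words correspond to Dirichlet initial laws.

\begin{theorem}\label{dirstart}
Let $a(k)\ne0$. Choose a word of length $|k|$ so that $N^{|k|},\dots,N^0$ is the deletion chain from $k$. The growth process along this word ends with law $\Dir(a(k))$, and its reversal is $\NWF(\delta)$ started from that law.
\end{theorem}

\begin{proof}
Consider first a single type, with $Y$ and $Z$ as in the last proof and an arbitrary initial mass $z>0$. Let $P_k$ be the law of $Z(1+\cdot)$ given $N(1)=k$. This process is a function of $Y$ on $[0,1]$, so $P_k$ does not depend on $z$, by Lemma~\ref{word}(iii). By the same lemma and Step 3 above, $Z(1)=Y(1)$ is $\Gam(a(k))$ given $N(1)=k$.

Let $P'_k$ be the law of the BESQ process of this type started from $\Gam(a(k))$. The Markov property of $Z$ at time $1$ gives
\[
\sum_k\PP(N(1)=k)\,P_k=\sum_k\PP(N(1)=k)\,P'_k\qquad\text{for all }z>0.
\]
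For a mortal type, $P_0$ and $P'_0$ are both carried by the zero path, so these terms cancel. By \eqref{count}, what remains is an identity between power series in $z$. Hence $P_k=P'_k$ for all $k$.

Now take $n$ types with all $z_i=1$, and condition on $N(1)=k$. The processes $Z_i(1+\cdot)$ are then independent BESQ processes started from $\Gam(a_i(k))$. By Lemma~\ref{skew}(i), they define an NWF process started from $\Dir(a(k))$. Steps 1--4, applied to $Y$ on $[0,1]$ with Lemma~\ref{word}(iii), identify it as the reversal of the stated growth process.
\end{proof}

\begin{rmk}
Take $I=\emptyset$ and $k=(1,\dots,1)$. The word is then a permutation of the types. Stage $m$ has $m$ types with parameters $\delta_i+2$, and the final position is uniform on $\usimp_n$. Conditioning that position to be $z$ gives the NWF from $z$, for almost every $z$. This is the description in \cite[Theorem 7]{Pal13}, freed of the clock and the auxiliary process.
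\end{rmk}

Return to the setting of Theorem~\ref{main}. For $m\ge m_0-1$ let $T_m=\sum_{l>m}D_l$. Let $\mathcal G_m$ be generated by $N^m$, the letters after the $m$th, and $(D_l,l>m)$. Put $L(t)=N^m$ for $T_m\le t<T_{m-1}$, and $L(t)=N^{m_0-1}$ for $t\ge T$.

\begin{corollary}\label{death}
The process $L$ is a Markov chain that comes down from infinity and jumps from $k$ to $k-e_i$ at rate $\frac12(|a(k)|-1)b_i(k)$. Given $\mathcal G_m$, the law of $\mu(T_m)$ is $\Dir(a(N^m))$. For each $t>0$, given $(L(s),s\le t)$, the law of $\mu(t)$ is $\Dir(a(L(t)))$.
\end{corollary}

\begin{proof}
By Lemma~\ref{word}(ii), given $\mathcal G_m$ the stages up to $m$ are as in Theorem~\ref{dirstart} with $k=N^m$. This proves the first two claims. On $\{T_m\le t<T_{m-1}\}$, the point $\mu(t)$ is the position of $\nu$ after a time $D_m-(t-T_m)$ in stage $m$. Given $\mathcal G_m$ and this event, that time is again exponential with rate $\rho_m$, so Theorem~\ref{dirstart} applies once more. On $\{t\ge T\}$, use the stationarity of $\Dir(a(N^{m_0-1}))$.
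\end{proof}

\section{Exit density}\label{density}

From now on $I=\emptyset$. Let $n\ge2$, put $\delta_0=\sum_i\delta_i$, and let $\sigma$ be the first time that a coordinate of $\mu$ vanishes. For $m\ge n$ define
\[
\varphi_m(\lambda)=\prod_{l\ge m}\frac{(l-1)(l+\delta_0)}{(l-1)(l+\delta_0)+2\lambda},\qquad\lambda\ge0.
\]
For $k$ with all $k_j\ge1$ define
\[
\pi_z(k)=\Gamma(|k|+\delta_0+1)\prod_{j=1}^n\frac{z_j^{k_j+\delta_j}}{\Gamma(k_j+\delta_j+1)}.
\]

\begin{theorem}\label{exit}
Let $M$ be the number of letters of the coupon word needed to see every type. Given $M$, the exit time $\sigma$ is a sum of independent exponential variables with rates $(l-1)(l+\delta_0)/2$, $l\ge M$. For $\lambda\ge0$ and bounded measurable $f$,
\begin{equation}\label{joint}
\EE\bigl[e^{-\lambda\sigma}f(\mu(\sigma))\bigr]
=\sum_{i=1}^n\ \sum_{\substack{k_i=1\\ k_j\ge1,\ j\ne i}}\frac{1+\delta_i}{|k|+\delta_0}\,\pi_z(k)\,\varphi_{|k|}(\lambda)\int f\,d\Dir(k-e_i).
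\end{equation}
\end{theorem}

\begin{proof}
By Theorem~\ref{main}, $\sigma=T_{M-1}$, and $\beta_l=l+\delta_0$ for $l\ge M$. This proves the first claim.

If all $k_j\ge1$, the process $N(u)$ leaves the state $k$ at rate $|z|=1$. So, by \eqref{count},
\begin{equation}\label{visit}
\PP(N^{|k|}=k)=\int_0^\infty\prod_j\PP(N_j(u)=k_j)\,du=\pi_z(k).
\end{equation}
Suppose also that $k_i=1$, and let $m=|k|$. The event $\{M=m,\,N^m=k,\,i_m=i\}$ equals $\{N^{m-1}=k-e_i,\,i_m=i\}$, which belongs to $\mathcal G_{m-1}$. By Lemma~\ref{word}(ii), its probability is $\pi_z(k)(1+\delta_i)/(m+\delta_0)$. On this event $\sigma=T_{m-1}$ is $\mathcal G_{m-1}$-measurable and has Laplace transform $\varphi_m$. By Corollary~\ref{death}, $\mu(\sigma)$ has law $\Dir(k-e_i)$ given $\mathcal G_{m-1}$. Summing over these events gives \eqref{joint}.
\end{proof}

At $\lambda=0$, formula \eqref{joint} is the exit density of \cite[Theorem 9]{Pal13}. The mixing weights found there by integration are thus the law of the collection held when the last new coupon arrives.

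\section{Exit time}\label{time}

In this section all the $\delta_i$ equal a fixed number $\delta>-1$.

\begin{theorem}\label{gumbel}
\begin{itemize}
\item[(i)] For every $t$, the probability $\PP(\sigma>t)$ is a Schur-concave function of the starting point. In particular, it is largest at $(1/n,\dots,1/n)$.
\item[(ii)] For the process started at $(1/n,\dots,1/n)$, and every real $x$,
\[
\lim_{n\to\infty}\PP\Bigl(\frac{2}{n\sigma}-\log n-\delta\log\log n+\log\Gamma(1+\delta)+\frac\delta2\le x\Bigr)=e^{-e^{-x}}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
(i) The conditional law of $\sigma$ given $M$ does not depend on $z$, and it is stochastically decreasing in $M$. So it is enough to show that $\PP(M\le m)$ is Schur-concave. By \eqref{visit}, this probability is the sum of $\pi_z(k)$ over $|k|=m$ with all $k_j\ge1$.

Fix $z_3,\dots,z_n$ and $k_3,\dots,k_n$. Write $z_1=x$ and $z_2=y$, with $x+y$ fixed, and let $l=k_1+k_2$. The corresponding terms are a positive multiple of
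\[
\sum_{r=1}^{l-1}\frac{x^{r+\delta}\,y^{l-r+\delta}}{\Gamma(r+\delta+1)\Gamma(l-r+\delta+1)}.
\]
The derivative of this sum in $x$ telescopes to $(xy)^\delta(y^{l-1}-x^{l-1})/(\Gamma(1+\delta)\Gamma(l+\delta))$. This is nonnegative for $x\le y$, and (i) follows by symmetry.

(ii) Rescale so that all $z_i=1$ in \eqref{points}, and let $U=\max_iG_i$. Since $\PP(G_1>u)\sim u^\delta e^{-u}/\Gamma(1+\delta)$, the variable $U-\log n-\delta\log\log n+\log\Gamma(1+\delta)$ converges to the standard Gumbel law. Given the $G_i$, the variable $M-n$ is Poisson with mean $\sum_i(U-G_i)=n(U-1-\delta)+O_{\PP}(\sqrt n)$. Hence
\[
M=n(U-\delta)+O_{\PP}\bigl(\sqrt{n\log n}\bigr).
\]
On the event $M\ge2n(1+|\delta|)$, whose probability tends to one, comparison with an integral gives
\[
\EE[\sigma\mid M]=\sum_{l\ge M}\frac{2}{(l-1)(l+n\delta)}=\frac{2}{M+n\delta/2}\Bigl(1+O\Bigl(\frac{n^2}{M^2}+\frac1M\Bigr)\Bigr),
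\]
and $\operatorname{Var}(\sigma\mid M)=O(M^{-3})$. Therefore
\[
\frac{2}{n\sigma}=\Bigl(\frac Mn+\frac\delta2\Bigr)\bigl(1+O_{\PP}(\log^{-2}n)\bigr)=U-\frac\delta2+O_{\PP}(1/\log n),
\]
which proves (ii).
\end{proof}

\section{Infinitely many types}\label{inf}

We first note that the reversal holds for countably many labelled types.

\begin{proposition}\label{countable}
For $i\ge1$ let $\delta_i\ge0$ and $z_i>0$, with $\sum_iz_i=1$. Take independent $Z_i\sim\bar Q^{-\delta_i}_{z_i}$, and define $\mu$ by $Z/|Z|=\mu(C)$. Then $\mu$ is continuous in $\ell^1$, and from any positive time on it is an NWF process with finitely many types. Theorem~\ref{main} holds for $\mu$.
\end{proposition}

\begin{proof}
Since $\PP(\xi_{i,1}\le u)\le z_iu$, every bounded interval contains finitely many of the points \eqref{points}. So finitely many $Z_i$ are alive at each $t>0$, and Lemma~\ref{skew}(i) applies from then on. Each $Z_i$ is a nonnegative supermartingale, so $\PP(\sup_t\sum_{i>j}Z_i(t)>\varepsilon)\le\varepsilon^{-1}\sum_{i>j}z_i$. This gives continuity at time zero. The proofs of Lemma~\ref{word} and Theorem~\ref{main} now apply without change, since each stage involves finitely many types.
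\end{proof}

These are not the only ways to start with infinitely many types. Let all the parameters equal $\delta>-1$, put $\gamma=1+\delta$, and ignore the labels. Let
\[
K=\Bigl\{p_1\ge p_2\ge\dots\ge0:\ \sum_ip_i\le1\Bigr\}
\]
be the Kingman simplex. It is compact for the supremum norm, which induces coordinatewise convergence on it. Let $K_f$ be the dense subset of finitely supported $p$ with sum one. For a finite probability vector $x$, let $\Phi(x)\in K_f$ be the decreasing rearrangement of
\[
\Bigl(x_i^\gamma\Big/\sum_jx_j^\gamma\Bigr)_{i}.
\]
The map $\Phi$ is a bijection from ranked finite probability vectors onto $K_f$. By symmetry, $\Phi(\mu)$ is a Markov process on $K_f$, which we call the \emph{ranked NWF}.

For $p\in K$ put $w_i=p_i^{1/\gamma}$, and take the points \eqref{points} with $w$ in place of $z$. Add an independent Poisson process with intensity
\[
\Bigl(1-\sum_ip_i\Bigr)\frac{u^\delta\,du}{\Gamma(\gamma)},
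\]
and give each of its points a new type of its own. There are infinitely many points in all. Since $w_i^{r+\delta}\le p_i$ for $r\ge1$, the mean number of points in $[0,u]$ is at most
\begin{equation}\label{Lambda}
\Lambda(u)=\sum_{r\ge1}\frac{u^{r+\delta}}{\Gamma(r+\delta+1)}<\infty.
\end{equation}
So the points again form a word, whose letters we rename in order of first appearance. Let $\mu$ be the reversal of the growth process along this word. Put $X(0)=p$ and $X(t)=\Phi(\mu(t))$ for $t>0$, and let $\PP_p$ be the law of $X$. By Theorem~\ref{main}, $X$ is the ranked NWF when $p\in K_f$.

\begin{theorem}\label{feller}
\begin{itemize}
\item[(i)] The process $X$ has continuous paths, and $X(t)\in K_f$ for all $t>0$. The map $p\mapsto\PP_p$ is weakly continuous for the uniform topology on paths. The laws $\PP_p$ form a Feller process on $K$, with a semigroup that we denote by $(P_t)$.
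\item[(ii)] Let $(\eta_t)_{t>0}$ be probability measures on $K_f$ that form an entrance law for the ranked NWF, that is, $\eta_sP_t=\eta_{s+t}$. Then $\eta_t=\eta_0P_t$ for a unique probability measure $\eta_0$ on $K$.
\item[(iii)] Start NWF processes from finite probability vectors $z^j$, of any lengths. Their ranked masses converge in law, uniformly on $[s,\infty)$ for every $s>0$, if and only if $\Phi(z^j)$ converges in $K$.
\end{itemize}
\end{theorem}

\begin{proof}
By construction $X$ is continuous on $(0,\infty)$, takes values in $K_f$ there, and is eventually constant. Whatever the word, we have
\begin{equation}\label{rates}
\tfrac12\min(1,\gamma)\,m(m-1)\le\rho_m\le\tfrac12(1+|\delta|)\,m^2 .
\end{equation}

\emph{Step 1: the law of the first $m$ letters is continuous in $p$.} Fix $u$ and $h$. For $i>h$ we have $p_i\le1/h$ and $w_i\le h^{-1/\gamma}$. The probability that one of these types has two points in $[0,u]$ is at most
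\[
\sum_{i>h}\frac{(w_iu)^{\gamma+1}}{\Gamma(\gamma+2)}=O(h^{-1/\gamma}).
\]
Their first points are independent, with densities $p_iv^\delta e^{-w_iv}/\Gamma(\gamma)$. We use Le Cam's bound for Poisson approximation, in which the error is $O(\sum_{i>h}p_i^2)=O(1/h)$. It follows that these points and the added Poisson points can together be replaced, on $[0,u]$, by a Poisson process of new types with intensity $(1-\sum_{i\le h}p_i)v^\delta dv/\Gamma(\gamma)$. The error in total variation tends to zero as $h\to\infty$, uniformly in $p$.

After this replacement, the law of the word formed on $[0,u]$ is continuous in $(p_1,\dots,p_h)$. Indeed, the Poisson law is continuous in total variation, the points of the first $h$ types move continuously in $(0,\infty]$, and ties have probability zero. So the law of the true word on $[0,u]$ is continuous in $p$. For a given $p$, this word has at least $m$ letters with probability close to one if $u$ is large. This completes Step 1.

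\emph{Step 2: continuity in $p$ away from time zero.} Let $p^j\to p$, and fix $m$. By Step 1 we can couple the corresponding processes $X^j$ and $X$ so that, with probability tending to one, their first $m$ letters and their stages up to $m$ coincide. On that event
\[
X^j(t)=X(t-T^j_m+T_m)\qquad\text{for }t>T^j_m.
\]
By \eqref{rates}, $\EE T^j_m$ and $\EE T_m$ are $O(1/m)$, uniformly in $j$. The path of $X$ is uniformly continuous on $[s/2,\infty)$. Letting $j\to\infty$ and then $m\to\infty$ shows that $X^j\to X$ in law, uniformly on $[s,\infty)$, for each $s>0$. The same argument applies to the ranked masses in place of $X$.

\emph{Step 3: uniform control near time zero.} We claim that for every $\varepsilon>0$,
\begin{equation}\label{equi}
\lim_{s\downarrow0}\ \sup_{p\in K}\PP_p\Bigl(\sup_{t\le s}\|X(t)-p\|_\infty>\varepsilon\Bigr)=0.
\end{equation}
First let $p\in K_f$. Realize $X$ through independent processes $Z_i\sim\bar Q^{-\delta}_{w_i}$, as in the proof of Theorem~\ref{main}. By (B4), the $Z_i^\gamma$ are martingales started from $p_i$, and
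\[
\sum_i\operatorname{Var}\bigl(Z_i(r)^\gamma\bigr)=\sum_ip_i\bigl(Q^{2+\delta}_{w_i}[Z(r)^\gamma]-w_i^\gamma\bigr)
\le\omega(r):=\sup_{0\le w\le1}\bigl(Q^{2+\delta}_w[Z(r)^\gamma]-w^\gamma\bigr).
\]
By (B1) the moment $Q^{2+\delta}_w[Z(r)^\gamma]$ is jointly continuous in $(w,r)\in[0,1]^2$. So $\omega(r)\to0$ as $r\to0$.

Let $\varepsilon'<1/2$. By Doob's inequality, outside an event of probability $8\omega(r)/\varepsilon'^2$, each $Z_i^\gamma$ and the sum $\sum_iZ_i^\gamma$ stay within $\varepsilon'$ of their initial values up to time $r$. Ranking is a contraction for the supremum norm. Hence, outside that event, $\|X(t)-p\|_\infty\le4\varepsilon'$ for $t\le C(r)$.

For $m\ge2$, \eqref{sameclock} gives $C(r)\ge D_m$ when $u_m\ge1/r$. By \eqref{Lambda} and \eqref{rates},
\[
\PP(u_m<1/r)+\PP(D_m\le s)\le\frac{\Lambda(1/r)}{m}+\tfrac12(1+|\delta|)m^2s.
\]
Choosing $r$, then $m$, then $s$, proves \eqref{equi} with the supremum taken over $K_f$.

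For general $p$, take $p^j\in K_f$ tending to $p$. By Step 2, the same bound holds under $\PP_p$ for the supremum over $s'\le t\le s$, whatever $s'>0$ is. Letting $s'\downarrow0$ proves \eqref{equi}.

\emph{Step 4: conclusion.} By \eqref{equi}, $X$ is continuous at time zero. Together with Step 2, it also shows that $p\mapsto\PP_p$ is continuous. For bounded continuous path functionals $F$ and $H$, the identity
\[
\EE_p\bigl[F(X|_{[0,s]})\,H(X(s+\cdot))\bigr]=\EE_p\bigl[F(X|_{[0,s]})\,\EE_{X(s)}H\bigr]
\]
holds on $K_f$, and both sides are continuous in $p$. So it holds on $K$. This is the Markov property, and (i) follows.

For (ii), compactness gives $s_j\downarrow0$ such that $\eta_{s_j}$ converges to some $\eta_0$ on $K$. For continuous $f$, the function $P_tf(p)$ is jointly continuous in $(t,p)$. Hence $\eta_t=\eta_{s_j}P_{t-s_j}\to\eta_0P_t$. The measure $\eta_0$ is unique because $\eta_0P_t\to\eta_0$ as $t\downarrow0$.

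In (iii), sufficiency is Step 2. Conversely, suppose that the ranked masses converge. By Step 2, any two limit points of $\Phi(z^j)$ give the same law to $(X(t),t>0)$. They are therefore equal, by continuity at time zero.
\end{proof}

\begin{rmk}
The barycenters $(1/n,\dots,1/n)$ converge to $p=0$, for which every letter is new. Stage $m$ then has $m$ types, all with parameter $\delta+2$, and $\rho_m=(1+\delta)\binom m2$. So the number of surviving types is the block-counting process of Kingman's coalescent, run at speed $1+\delta$. By Theorem~\ref{dirstart}, the masses at any time are uniform on the simplex, up to their order, given their number.

The power $\gamma$ in $\Phi$ cannot be dropped. In the Cladogram case $\delta=1/2$, take one mass equal to $n^{-1/3}$ and share the rest equally among $n$ types. All the masses tend to zero, as they do for the barycenter. But $\Phi$ tends to $(1/2,0,0,\dots)$, so the limiting process is different.
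\end{rmk}

\section*{Appendix: Proofs of the BESQ lemmas}

\begin{proof}[Proof of Lemma~\ref{skew}]
Put $S=|Z|$ and $X=Z/S$. Let $c$ be the current vector of drifts, with $c_i=0$ for absorbed coordinates. Before time $\tau$, It\^o's formula gives
\begin{align*}
dX_i&=(c_i-|c|X_i)\frac{dt}{S}+\sqrt{\frac2S}\Bigl(\sqrt{X_i}\,dB_i-X_i\sum_j\sqrt{X_j}\,dB_j\Bigr),\\
d\log S&=(|c|-1)\frac{dt}{S}+\sqrt{\frac2S}\sum_j\sqrt{X_j}\,dB_j .
\end{align*}
Thus $d\langle X_i,X_j\rangle=X_i(1\{i=j\}-X_j)\,dC$, $d\langle\log S\rangle=dC$ and $\langle X_i,\log S\rangle=0$. If $C(\tau-)$ were finite, $\log S$ would have a finite limit at $\tau$. This is impossible if $\tau<\infty$, and it forces $C(\infty)=\infty$ if $\tau=\infty$. So $C(\tau-)=\infty$, and the time change gives (i).

In (ii), the time-changed pair $(X,\log S)$ solves the martingale problem for the sum of \eqref{gen} and the generator of a Brownian motion with drift $(|c|-1)/2$. Each of the two problems is well posed, so the components are independent \cite[Theorem 4.10.1]{EK86}. Finally, $S$ is determined by its time-changed version, because $dt=S\,dC/2$.
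\end{proof}

\begin{proof}[Proof of Lemma~\ref{inv}]
(i) Let $q\ge0$ be continuous with compact support in $(0,\infty)$, and put $\hat q(u)=u^{-4}q(1/u)$. Then $\int q(t)\,t^2Y(1/t)\,dt=\int\hat qY\,du$. Let $f\ge1$ solve $f''=\hat qf$ with $f=1$ near infinity.

By (B1), $Y$ is the sum of a $Q^c_0$ process and of independent $Q^2_0$ processes launched at the points of $\Pi$. By (B2), one launched at time $v$ contributes the factor $f(v)^{-2}$ to the Laplace functional. Hence
\[
\EE\exp\Bigl(-\int\hat qY\,du\Bigr)=f(0)^{-c}e^{-zJ},\qquad J=\int_0^\infty\bigl(1-f(v)^{-2}\bigr)\,dv.
\]
The function $h(u)=f(u)\int_0^uf(v)^{-2}dv$ also solves $h''=\hat qh$. So $g(t)=t\,h(1/t)$ solves $g''=qg$. For small $t$ we have $g(t)=1-Jt$. Near zero $h$ is linear with slope $1/f(0)$, so $g(t)=1/f(0)$ for large $t$. Being positive, convex and eventually constant, $g$ is the solution in (B2). The displayed expectation therefore equals $Q^c_z[\exp(-\int qZ\,dt)]$, which proves (i).

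(ii) By (i), $W(s)=s^2Y(1/s)$ has law $Q^{2+\delta}_z$. Given $\xi=1/\ell$, for $t<\ell$ we have
\[
t^2Y(1/t-1/\ell)=(1-t/\ell)^2\,W\bigl(t/(1-t/\ell)\bigr).
\]
This is the bridge in (B3). By (B4), $1/\xi$ has the law of $T_0$, with density $h_z(\ell)=z^{1+\delta}\ell^{-2-\delta}e^{-z/\ell}/\Gamma(1+\delta)$. By (B4) and the Markov property, the law $\bar Q^{-\delta}_z$ given $T_0=\ell$ has, up to time $t<\ell$, the density
\[
\Bigl(\frac{z}{Z(t)}\Bigr)^{1+\delta}\frac{h_{Z(t)}(\ell-t)}{h_z(\ell)}
=\Bigl(\frac{\ell}{\ell-t}\Bigr)^{2+\delta}\exp\Bigl(\frac z\ell-\frac{Z(t)}{\ell-t}\Bigr)
\]
with respect to $Q^{2+\delta}_z$. This is the same bridge.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{clock}]
If $a=1$, then $S(V)/V$ is the product of $1-1/V\sim\operatorname{Beta}(1,b)$ and an independent $\Gam(1+b)$ variable. So it is $\Gam(1)$.

Let $a>1$, and put $\kappa=a+b$ and $\rho=(a-1)b/2$. Write $\Gamma_\kappa$ for the $\Gam(\kappa)$ law. The process $R(s)=e^{-s}S(e^s)$ is a diffusion with generator $r\partial_r^2+(\kappa-r)\partial_r$, and it is reversible with respect to $\Gamma_\kappa$. Put
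\[
A(s)=2\int_0^s\frac{ds'}{R(s')}=2\int_1^{e^s}\frac{du}{S(u)}.
\]
The time $\log V$ is exponential with rate $b$, and
\[
\Gamma_{a-1}(dr)=\frac{\Gamma(\kappa)}{\Gamma(a-1)}\,r^{-b-1}\,\Gamma_\kappa(dr).
\]
Reversing the path of $R$ on $[0,s]$ leaves $A(s)$ unchanged. So, for nonnegative measurable $\phi$ and $f$,
\begin{equation}\label{sym}
\EE\bigl[\phi(A(\log V))f(R(\log V))\bigr]
=\frac{b\,\Gamma(\kappa)}{\Gamma(a-1)}\int\Gamma_\kappa(dr)\,f(r)\;\EE_r\int_0^\infty e^{-bs}R(s)^{-b-1}\phi(A(s))\,ds.
\end{equation}
With $u=e^s$ we have $e^{-bs}R(s)^{-b-1}ds=S(u)^{-b-1}du=\frac12S(u)^{-b}\,dA$. By Lemma~\ref{skew}(ii), on the clock $A$ the process $S$ is $r\exp(B_t+(\kappa-1)t/2)$. The moment of order $-b$ of this variable is $r^{-b}e^{-\rho t}$. So the inner expectation in \eqref{sym} equals $\frac12r^{-b}\int_0^\infty\phi(t)e^{-\rho t}dt$.

Finally, $\Gamma(\kappa)\,r^{-b}\,\Gamma_\kappa(dr)=\Gamma(a)\,\Gamma_a(dr)$. The right side of \eqref{sym} is therefore
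\[
\int_0^\infty\phi(t)\,\rho e^{-\rho t}\,dt\;\int f\,d\Gamma_a ,
\]
as claimed.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ALS} G. Achaz, A. Lambert and E. Schertzer (2018). The sequential loss of allelic diversity. arXiv:1801.00683.
\bibitem{Ald} D. Aldous (2000). Mixing time for a Markov chain on cladograms. \emph{Combin. Probab. Comput.} \textbf{9} 191--204.
\bibitem{BGHP} A. Blancas, A. Gonz\'alez Casanova, S. Hummel and S. Palau (2023). Fixation and stationary times for the $\Lambda$-Wright--Fisher process. arXiv:2308.09218.
\bibitem{E76} S. N. Ethier (1976). A class of degenerate diffusion processes occurring in population genetics. \emph{Comm. Pure Appl. Math.} \textbf{29} 483--493.
\bibitem{EG} S. N. Ethier and R. C. Griffiths (1993). The transition function of a Fleming--Viot process. \emph{Ann. Probab.} \textbf{21} 1571--1590.
\bibitem{EK81} S. N. Ethier and T. G. Kurtz (1981). The infinitely-many-neutral-alleles diffusion model. \emph{Adv. in Appl. Probab.} \textbf{13} 429--452.
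\bibitem{EK86} S. N. Ethier and T. G. Kurtz (1986). \emph{Markov Processes: Characterization and Convergence}. Wiley.
\bibitem{FPRW1} N. Forman, S. Pal, D. Rizzolo and M. Winkel (2018). Interval partition evolutions with emigration related to the Aldous diffusion. arXiv:1804.01205.
\bibitem{FPRW2} N. Forman, S. Pal, D. Rizzolo and M. Winkel (2023). The Aldous diffusion: a stationary evolution of the Brownian CRT. arXiv:2305.17269.
\bibitem{GY} A. G\"oing-Jaeschke and M. Yor (2003). A survey and some generalizations of Bessel processes. \emph{Bernoulli} \textbf{9} 313--349.
\bibitem{Hen} O. H\'enard (2015). The fixation line in the $\Lambda$-coalescent. \emph{Ann. Appl. Probab.} \textbf{25} 3007--3032.
\bibitem{Hud} T. Hudec (2017). Intertwining of the Wright--Fisher diffusion. arXiv:1701.05418.
\bibitem{Nag} M. Nagasawa (1964). Time reversions of Markov processes. \emph{Nagoya Math. J.} \textbf{24} 177--204.
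\bibitem{Pal11} S. Pal (2011). Analysis of market weights under volatility-stabilized market models. \emph{Ann. Appl. Probab.} \textbf{21} 1180--1213.
\bibitem{Pal13} S. Pal (2013). Wright--Fisher diffusion with negative mutation rates. \emph{Ann. Probab.} \textbf{41} 503--526.
\bibitem{PY81} J. Pitman and M. Yor (1981). Bessel processes and infinitely divisible laws. In \emph{Stochastic Integrals}, Lecture Notes in Math. \textbf{851} 285--370. Springer.
\bibitem{PY82} J. Pitman and M. Yor (1982). A decomposition of Bessel bridges. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{59} 425--457.
\bibitem{RY} D. Revuz and M. Yor (1999). \emph{Continuous Martingales and Brownian Motion}, 3rd ed. Springer.
\bibitem{WY} J. Warren and M. Yor (1998). The Brownian burglar: conditioning Brownian motion by its local time process. In \emph{S\'eminaire de Probabilit\'es XXXII}, 328--342. Springer.
\bibitem{Wat} S. Watanabe (1975). On time inversion of one-dimensional diffusion processes. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{31} 115--124.
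\bibitem{Yor} M. Yor (1992). Sur certaines fonctionnelles exponentielles du mouvement brownien r\'eel. \emph{J. Appl. Probab.} \textbf{29} 202--208.
\end{thebibliography}

\end{document}
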